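\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pch}{\widehat{\mathcal{P}}}
\newcommand{\Ech}{\widehat{\mathcal{E}}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
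\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\begin{center}
\Large\bf The spine of a growth-fragmentation with arbitrary types
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
We describe the spine of a multitype self-similar growth-frag\-men\-ta\-tion whose types range over any Polish space. Earlier multitype descriptions need finitely many types or isotropy, together with a root of the cumulant. We show that a spine exists for exactly those weights which are excessive, and we compute its law jointly with the sizes and types of the cells that it sheds. This marked spine is a complete invariant of the growth-fragmentation, whereas the Markov additive process of the tagged cell is not, even with two types. It also decides the behaviour of the genealogical martingale: we obtain a necessary and sufficient condition for uniform integrability, and two-sided moment bounds with universal constants, without any ergodicity or moment assumption.
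\par}

\bigskip

\section{Introduction}

In a growth-fragmentation, introduced by Bertoin \cite{Ber}, the size of a cell follows a Markov process, and each downward jump releases a daughter cell which then leads an independent life of the same kind. The main tool for studying such a population is the \emph{spine}, a line of descent sampled with a bias given by the sizes. In the self-similar case, its law was found by Bertoin, Budd, Curien and Kortchemski \cite{BBCK} in connection with random planar maps; see \cite{SW,BW} for related models. For one type, the theory now covers non-binary and non-conservative divisions, and exponents at which the cumulant is negative, thanks to Bertoin, Curien and Riera \cite{BCR}. The critical case is studied in \cite{CHQ}.

Less is known when cells carry a type. After the signed case \cite{DS}, Da Silva and Pardo \cite[Theorem 4.3]{DP} treated finitely many types. Assuming irreducibility and the existence of a root of the cumulants, they computed the matrix exponent of the Markov additive process (MAP) behind the spine. They later handled types on a sphere, for isotropic cells \cite{DP2}, where the logarithm of the size is again a L\'evy process. Liang, Ren, Shi and Yang \cite{LRSY} gave a spine decomposition for branching MAPs with finitely many types and finite branching rates, and list infinite type spaces among the directions left open.

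Our main result (Theorem \ref{thm:spine}) removes these restrictions. The type space is Polish, and the cell is any c\`adl\`ag strong Markov process. Divisions may occur at infinite rate and need not be binary or conservative. No irreducibility, symmetry or Feller property is assumed. The weight used for sampling need only be excessive, and this condition is also necessary. Moreover, we determine the law of the \emph{marked} spine, which records the sizes and types of the cells shed along the way. In \cite[Theorem 4.3]{DP} these types are conditioned upon, and their law is not given.

The marks cannot be dispensed with. With one type, Shi \cite{Shi} proved that the index and the cumulant, and hence the tagged cell, determine a self-similar growth-fragmentation; see \cite{BCR} for the corresponding result on trees. We observe that this fails with two types. We then show that two cell processes generate the same growth-fragmentation if and only if they have the same marked spine (Theorem \ref{thm:converse}).

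Finally, we use the marked spine to study the limit $W$ of the genealogical martingale, following the method of Lyons, Pemantle and Peres \cite{LPP}. For general type spaces, Athreya \cite{Ath} and Biggins and Kyprianou \cite{BK} gave conditions for mean convergence and conditions for degeneracy, but these are not complementary. Exact criteria rely on extra structure: one type \cite{AI,BM,IM}, where the spine produces a perpetuity, finitely many types \cite{LRSY}, or countably many positive recurrent types \cite{AD}. Uniform integrability for one type in a varying environment has recently been studied through the spine by Iyer \cite{Iye}, and we claim nothing new in that case. Theorem \ref{thm:mart} gives an exact criterion in general. Under the tilted law, $W$ is finite precisely when the weight of the spine stays bounded and the weights that it sheds are summable. In addition, $W$ and this functional of the spine have comparable moments of all orders. The proof rests on a symmetry which exchanges the spine with one of its siblings.

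We borrow three classical devices: F\"ollmer's measure \cite{Fol}, Burkholder's good-$\lambda$ method \cite{Bur}, and a first-passage argument of Hoffmann-J{\o}rgensen \cite{HJ}. We do not extend the precise tail asymptotics or the limit theorem for the empirical measure in \cite{DP}, which need ergodic assumptions on the types.

\tableofcontents

\section{Self-similar Markov processes with general types}\label{sec:cell}

We first set up a path space which records both the motion of a cell and its offspring. Let $\Ic$ be a Polish space of types and $\Sb:=(0,\infty)\times\Ic$. A state $z=(x,i)$ consists of a size and a type. A Borel function $h:\Sb\to(0,\infty)$, the \emph{weight}, is fixed throughout. We add a cemetery $\partial$, with $h(\partial)=0$ and $\delta_\partial=0$, and write $\nu(f)=\int f\,\dd\nu$.

\bigskip
\noindent\textbf{Lives and segments.}
A \emph{life} is a triple $w=(\zeta,Z,\eta)$. Here $\zeta\in(0,\infty]$, the path $Z=(X,J):[0,\zeta)\to\Sb$ is c\`adl\`ag, $Z_t=\partial$ for $t\ge\zeta$, and $\eta$ is a point measure on $(0,\zeta]\times\Sb$. An atom $(s,y)$ of $\eta$ stands for a daughter born at time $s$ in state $y$. Set
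\[
\eta_t:=\eta(\{t\}\times\cdot),\qquad \Phi_t:=\eta_t+\delta_{Z_t},\qquad A_t:=\sum_{s\le t}\eta_s(h).
\]
We call $\eta_t$ the \emph{litter} and $\Phi_t$ the \emph{family} at time $t$. We require $A_t<\infty$ for $t<\zeta$. A terminal litter $\eta_\zeta\ne0$ is allowed only if $\zeta<\infty$, $A_\zeta<\infty$ and $Z_{\zeta-}$ exists in $\Sb$.

For $t<\zeta$, the restriction $w|_t$ of $w$ to $[0,t]$ is a \emph{segment}. A segment $\gamma$ has a length $|\gamma|$ and an endpoint $e(\gamma)\in\Sb$. Encoding $\eta$ by the finite measure $h\eta$ shows that segments form a standard Borel space. We write $\gamma\oplus w$ for the concatenation of $\gamma$ with a life or segment $w$ started from $e(\gamma)$. For $t<\zeta$, $\theta_tw$ is the life shifted by $t$, which keeps only the daughters born strictly after $t$.

Let $(\Fc_t)$ be the canonical filtration, made right-continuous but not completed. We use two elementary facts.
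\begin{itemize}
\item[(F1)] If two lives coincide on $[0,s)$, then a predictable process takes the same value on both at time $s$. If moreover a stopping time $T$ is less than $s$ on one of them, then $T$ and all $\Fc_T$-measurable variables take the same value on both.
\item[(F2)] The times at which $Z$ jumps or $\eta_t\neq0$ are exhausted by a sequence of stopping times with disjoint graphs. (Sort these times by the size of the jump and of $\eta_t(h)$.)
\end{itemize}

\bigskip
\noindent\textbf{Cell processes.}
A \emph{cell process} is a Borel family $(\Pb_z,z\in\Sb)$ of laws on lives such that $Z_0=z$ under $\Pb_z$ and the strong Markov property holds: for every stopping time $T$, given $\Fc_T$ and on $\{T<\zeta\}$, the life $\theta_Tw$ has law $\Pb_{Z_T}$.

A \emph{jump function} is a Borel function $\phi(z,y,\nu)\ge0$ of a state before, a state after and a litter, with $\phi(z,z,0)=\phi(z,\partial,0)=0$. A \emph{L\'evy system} (compare \cite{Cin}) consists of a kernel $N(z;\dd y,\dd\nu)$ and a finite continuous additive functional $H$, the \emph{clock}, such that for all jump functions $\phi$ and predictable $G\ge0$,
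\begin{equation}\label{eq:levy}
\Eb_z\sum_{0<t\le\zeta}G_t\,\phi(Z_{t-},Z_t,\eta_t)=\Eb_z\int_0^\zeta G_t\,N\phi(Z_t)\,\dd H_t,
\qquad N\phi(z):=\int N(z;\dd y,\dd\nu)\,\phi(z,y,\nu).
\end{equation}
We do not assume that a L\'evy system exists unless we say so.

The cell is \emph{self-similar} with index $\alpha\in\R$ if, for every $c>0$, multiplying sizes by $c$ and times by $c^\alpha$ maps $\Pb_{x,i}$ to $\Pb_{cx,i}$. Whenever self-similarity is used, the weight has the form $h(x,i)=v(i)x^\omega$. Let $\ell_t:=\int_0^tX_s^{-\alpha}\dd s$ be the Lamperti clock and $\tau(t):=\inf\{s<\zeta:\ell_s>t\}$. By scaling and the strong Markov property at $\tau(t)$,
\[
(\xi_t,\Theta_t):=(\log X_{\tau(t)},J_{\tau(t)})
\]
is a possibly killed MAP. Its expectation under $\Pb_{1,i}$ is denoted by $\mathtt E_i$, and all functions vanish after killing.

This framework contains the cells of \cite{DP} ($\Ic$ finite) and of \cite{BCR} ($\Ic$ a point). It contains those of \cite{DP2} ($\Ic$ a sphere, and a daughter $Z_{t-}-Z_t\in\R^d$ at each jump), with or without isotropy. It also contains Galton--Watson processes with Polish type space: let a cell rest for an exponential time and then die, leaving a terminal litter.

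\section{Growth-fragmentation processes with general types}

\subsection{The cell system and its ancestral lines}

The \emph{cell system} is indexed by the Ulam tree. Under $\Pc_z$, the Eve cell $\varnothing$ has a life with law $\Pb_z$. The daughters of each cell are enumerated in some fixed measurable way. Given the lives of generations $0,\dots,n$, the cells $u$ of generation $|u|=n+1$ have independent lives with laws $\Pb_{z_u}$, where $z_u$ is the state at birth. Let $b_u$ and $\zeta_u$ be the birth time and lifetime of $u$, and let $\Uc_t:=\{u:b_u\le t<b_u+\zeta_u\}$. The \emph{growth-fragmentation} $\Xb(t)$ is the point measure of the states at time $t$ of the cells in $\Uc_t$.

For an atom $(s,y)$ of a life $w$, let $w^{s,y}$ be the segment of length $s$ which agrees with $w$ on $[0,s)$ and has endpoint $y$ and final litter $\Phi_s-\delta_y$. In words, we follow the daughter $y$, and the mother, if she survives, joins the litter. Concatenating such segments along the ancestors of $u\in\Uc_t$, and then the life of $u$ up to time $t$, gives the \emph{ancestral segment} $\gamma^{u,t}$, of length $t$.

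The \emph{residual system} of a cell at a given time consists of her shifted life and of the systems of her later daughters. Each atom of $\gamma^{u,t}$ is the root of a \emph{side system}, which is either the system of a daughter or the residual system of a mother. We write $\bar\gamma^{u,t}$ for $\gamma^{u,t}$ with these systems attached to its atoms. The \emph{top system} $\Tc^{u,t}$ is the residual system of $u$ at time $t$.

To \emph{graft} a life or a segment is to attach to each of its atoms $(s,y)$ an independent system with law $\Pc_y$. Define the kernel
\[
B(z,\cdot):=\Eb_z\int\eta(\dd s,\dd y)\,\delta_{w^{s,y}},
\]
and let $B^n$ be its $n$-fold concatenation. Thus $B^0(z,\cdot)$ is the unit mass at the segment of length $0$ at $z$. For $\Psi\ge0$, set
\begin{equation}\label{eq:Q}
\Qb^n_t(z,\Psi):=\int B^n(z,\dd\gamma)\,\Eb_{e(\gamma)}\Big[\Psi\big(\gamma\oplus w|_{t-|\gamma|}\big);\,0\le t-|\gamma|<\zeta\Big],\qquad \Qb_t:=\sum_{n\ge0}\Qb_t^n.
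\end{equation}

\begin{Lem}\label{lem:branch}
The mean measure under $\Pc_z$ of the pairs $(\bar\gamma^{u,t},\Tc^{u,t})$, for $u\in\Uc_t$ with $|u|=n$, is obtained by drawing $\gamma$ from $\Qb^n_t(z,\cdot)$, grafting it, and adding an independent top system with law $\Pc_{e(\gamma)}$. Moreover, $\Qb_{t+s}=\Qb_t\oplus\Qb_s$.
\end{Lem}

\begin{proof}
Let $T$ be a stopping time of the Eve cell. Given $\Fc_T$, consider the systems of the daughters born up to time $T$ and, if $T<\zeta$, the residual system at $T$. By the strong Markov property and the construction, they are independent, each with law $\Pc_y$, where $y$ is its initial state.

Taking $T=t$ proves the case $n=0$. To pass from $n$ to $n+1$, apply this observation at the birth times of the Eve cell, exhausted as in (F2). Sum over the daughter from which $u$ descends, and apply the induction hypothesis to her system.

For the last claim, each cell of $\Uc_{t+s}$ lies in the top system of exactly one cell of $\Uc_t$, and ancestral segments concatenate.
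\end{proof}

\noindent\textbf{Generations as types.}
We may replace $\Ic$ by $\Ic\times\mathbb Z_+$, letting a cell keep her second coordinate and giving her daughters the next integer. This is again a cell process. We do so whenever convenient, starting from generation $0$. The generation $n_t$ can then be read off a segment, and so can the time $\sigma_n$ at which generation $n$ is entered.

\subsection{Excessive weights and the genealogical martingale}

We call $h$ \emph{excessive} if, for all $z$,
\begin{equation}\label{eq:exc}
\Eb_z[h(Z_t)+A_t]\le h(z)\quad\text{for all }t\ge0,\qquad\text{and}\qquad\lim_{t\downarrow0}\Eb_z[h(Z_t)]=h(z).
\end{equation}
Then $h$ is in particular a Borel excessive function of the right-continuous strong Markov process $Z$. It is classical that the nonnegative supermartingale $h(Z_t)$ is then a.s.\ right-continuous \cite[\S7]{Sha}. It is therefore also a.s.\ bounded.

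\begin{Prop}\label{prop:exc}
Let $m_t(z):=\Ec_z[\Xb(t)(h)]$. The weight $h$ is excessive if and only if $m_t\le h$ for all $t$ and $m_t\to h$ pointwise as $t\downarrow0$.
\end{Prop}

\begin{proof}
Decomposing at the first generation gives
\begin{equation}\label{eq:m}
m_t(z)=\Eb_z\Big[h(Z_t)+\int_{(0,t]\times\Sb}m_{t-s}(y)\,\eta(\dd s,\dd y)\Big].
\end{equation}
Suppose that $h$ is excessive. The same decomposition shows, by induction on $n$, that generations $0,\dots,n$ contribute at most $h$ to $m_t$. Hence $\Eb_z[h(Z_t)]\le m_t(z)\le h(z)$, which proves one implication.

Conversely, iterate the bound $m_{t/k}\le h$ using \eqref{eq:m} and the Markov property. This gives
\[
\Eb_z\Big[h(Z_t)+\int_{(0,t]\times\Sb}m_{r_k(s)}(y)\,\eta(\dd s,\dd y)\Big]\le h(z),\qquad\text{where }0\le r_k(s)<t/k.
\]
Letting $k\to\infty$, Fatou's lemma yields the first part of \eqref{eq:exc}. The second part follows from $\Eb_z[h(Z_t)]\ge m_t(z)-\Eb_z[A_t]$ and dominated convergence.
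\end{proof}

As in \cite{DP}, we call $h$ \emph{admissible} if $\Eb_z[A_\infty]=h(z)$ for all $z$. The Markov property then gives $\Eb_z[h(Z_t)+A_t]=h(z)$, and $\Eb_z[A_t]\to0$ as $t\downarrow0$. So admissible weights are excessive. For such a weight,
\[
\Mc(n):=\sum_{|u|=n+1}h(z_u),\qquad n\ge0,
\]
is a martingale with mean $h(z)$ for the filtration $\mathscr G_n$ generated by the lives of generations $0,\dots,n$. We set $\Mc(-1):=h(z)$.

\subsection{Cumulant operators}

Suppose that the cell is self-similar. For $q\in\R$ and $f\ge0$ on $\Ic$, set $\Ks^q_tf:=\sum_{n\ge0}\Ks_t^{q,n}f$, where
\begin{equation}\label{eq:K}
\Ks^{q,0}_tf(i):=\mathtt E_i[\ee^{q\xi_t}f(\Theta_t)],\qquad
\Ks^{q,n+1}_tf(i):=\Eb_{1,i}\int\one_{\{\ell_s\le t\}}\,x^q\,\Ks^{q,n}_{t-\ell_s}f(j)\,\eta(\dd s,\dd x,\dd j).
\end{equation}
The same formulas are used for complex $q$ and $f$ when they converge absolutely.

To interpret this series, write $\Ks^{q,0}_t=\ee^{tF(q)}$, so that $F(q)$ is the exponent of the MAP. Suppose that there is a scale-covariant L\'evy system with clock $\ell$, as in \cite{DP,DP2,BCR}, and put
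\[
\Pi(q)f(i):=\int N(1,i;\dd y,\dd\nu)\int\nu(\dd x,\dd j)\,x^qf(j).
\]
By \eqref{eq:levy}, $\Ks^{q,n+1}_t=\int_0^t\ee^{sF(q)}\Pi(q)\Ks^{q,n}_{t-s}\,\dd s$. Thus $\Ks_t^q$ is the Dyson--Phillips series of $\ee^{tK(q)}$, where
\[
K(q):=F(q)+\Pi(q)
\]
is the \emph{cumulant operator}. Working with the series avoids all questions about domains.

\section{The spine decomposition with general types}

\subsection{Description of the marked spine}

\noindent\textbf{The change of measure.}
When $h$ is admissible, we define as in \cite{BBCK,DP} a law $\Pch_z$ on cell systems with a distinguished ray $\Lc=(\Lc(n),n\ge0)$ by
\begin{equation}\label{eq:tilt}
h(z)\,\Pch_z\big(E,\ \Lc(n+1)=u\big)=\Ec_z[h(z_u);E],\qquad E\in\mathscr G_n,\ |u|=n+1.
\end{equation}
The \emph{tagged life} has lifetime $b_\Lc:=\lim_nb_{\Lc(n)}$ and no terminal litter. Its restriction to $[0,t]$ is $\gamma^{\Lc(n),t}$ when $b_{\Lc(n)}\le t<b_{\Lc(n+1)}$. Its atoms carry side systems.

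\bigskip
\noindent\textbf{The law of the spine.}
For a jump function $\phi$ and a family $\Phi$, put
\[
\phi^h(z,\Phi):=\int\Phi(\dd y)\,h(y)\,\phi(z,y,\Phi-\delta_y).
\]
This amounts to following one member of the family, chosen according to its weight, and shedding the others.

\begin{Thm}\label{thm:spine}
The weight $h$ is excessive if and only if there are probability measures $\Ph_z$, $z\in\Sb$, on lives without terminal litter such that, for all $t\ge0$ and $\Psi\ge0$,
\begin{equation}\label{eq:mto}
\Ec_z\sum_{u\in\Uc_t}h\big(e(\gamma^{u,t})\big)\,\Psi\big(\bar\gamma^{u,t},\Tc^{u,t}\big)=h(z)\,\Eh_z\big[\Psi(\bar w|_t,\Tc);\,t<\zeta\big].
\end{equation}
On the right, $\bar w$ is the grafted life, and given $\bar w$ the system $\Tc$ has law $\Pc_{Z_t}$. These measures are unique. We call them the \emph{marked spine}, and they have the following properties.
\begin{enumerate}
\item[(i)] $(\Ph_z,z\in\Sb)$ is a cell process.
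\item[(ii)] At each division, the spine is a weight-biased pick from its family. That is, for predictable $G\ge0$ and every jump function $\phi$ which vanishes when $\nu=0$,
\begin{equation}\label{eq:select}
\Eh_z\sum_{0<t<\zeta}G_t\,\phi(Z_{t-},Z_t,\eta_t)=\Eh_z\sum_{0<t<\zeta}G_t\,\frac{\phi^h(Z_{t-},\Phi_t)}{\Phi_t(h)}.
\end{equation}
If the cell has a L\'evy system $(N,H)$, then the spine has the L\'evy system $(\widehat N,H)$, where the clock is accumulated along the successive cells visited, and
\begin{equation}\label{eq:Nhat}
\widehat N\phi(z)=\frac1{h(z)}\int N(z;\dd y,\dd\nu)\,\phi^h(z,\nu+\delta_y).
\end{equation}
\item[(iii)] If the cell is self-similar with index $\alpha$ and $h(x,i)=v(i)x^\omega$, then the spine is self-similar with index $\alpha$. The law of its MAP is determined by
\begin{equation}\label{eq:Fhat}
\widehat{\mathtt E}_i\big[\ee^{q\xi_t}f(\Theta_t)\big]=\frac1{v(i)}\,\Ks_t^{\omega+q}(vf)(i),
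\end{equation}
which holds for real $q$ and $f\ge0$, and for purely imaginary $q$ and bounded $f$.
\item[(iv)] If $h$ is admissible, then under $\Pch_z$ the tagged life has law $\Ph_z$. Given the tagged life, its side systems are independent, and the one rooted at $(s,y)$ has law $\Pc_y$.
\end{enumerate}
\end{Thm}

\begin{Rk}\label{rk:finite}
Formula \eqref{eq:Fhat} says that the exponent of the spine is $\widehat F(q)=v^{-1}K(\omega+q)\,v$, where $v$ acts by multiplication. Let us compare with \cite{DP}, where $\Ic$ is finite. Let $\Lambda_i^{j,k}(\dd r)$, $r<0$, be the rate in Lamperti time at which a cell of type $i$ keeps a fraction $\ee^r$ of its size, takes type $j$, and releases a daughter of type $k$.
\begin{enumerate}
\item We have $\Pi(q)_{i,k}=\sum_j\int(1-\ee^r)^q\Lambda^{j,k}_i(\dd r)$. Hence $\widehat F$ is the matrix found in \cite[Theorem 4.3]{DP}, and that theorem follows from (iii) and (iv).
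\item By \eqref{eq:Nhat}, the spine makes the same transition, shedding a cell of type $k$, at rate
\[
\frac{v(j)}{v(i)}\,\ee^{\omega r}\big(\Lambda_i^{j,k}+\check\Lambda_i^{k,j}\big)(\dd r),
\]
where $\check\Lambda$ is the image of $\Lambda$ under $r\mapsto\log(1-\ee^r)$. This is the law of the types of the side cells.
\item No root of the cumulant is needed. If $K(\omega)$ is finite and $K(\omega)v\le0$ for some $v>0$, then $h(Z)+A$ is a supermartingale by Dynkin's formula and optional stopping, so that $h$ is excessive. The MAP of the spine is then killed at rate $-(K(\omega)v)(i)/v(i)$ in type $i$.
\end{enumerate}
\end{Rk}

The proof of Theorem \ref{thm:spine} is given in Section \ref{sec:proof}. We first draw two consequences.

\subsection{The marked spine as a complete invariant}

The MAP of the spine does not determine the growth-fragmentation. Take two types and $\alpha=0$, and let every cell split at rate $1$ into two halves, with no other motion. In a first model, the halves receive independent uniform types. In a second model, they receive the same uniform type. Both models fit in \cite{DP}, with $v\equiv1$, $\omega=1$ and $K(q)_{i,j}=2^{-q}-\one_{\{i=j\}}$, so they have the same $\widehat F$. Yet only in the first model can $\Xb(t)$ consist of exactly two cells, of different types. The marks supply all the missing information.

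\begin{Thm}\label{thm:converse}
Consider two cell processes on $\Sb$ for which $h$ is excessive. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $z$ and $t$, the law of $\Xb(t)$ is the same for both.
\item[(b)] For all $z$, the marked spine $\Ph_z$ is the same for both.
\item[(c)] For all $z$, the finite-dimensional distributions of $\Xb$ are the same for both.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (c) implies (a).

\medskip\noindent\emph{(a) implies (b).}
Fix $t>0$ and let $\varepsilon=2^{-m}t$. Graft the spine. On $\{k\varepsilon<\zeta\}$, let $\Xi_k$ be the point measure of the states at time $k\varepsilon$ in the side systems rooted during $((k-1)\varepsilon,k\varepsilon]$. By (i) and \eqref{eq:mto}, $(Z_{k\varepsilon},\Xi_k)_k$ is a killed Markov chain. When its first coordinate is $y$, its transition kernel is
\[
\Psi\longmapsto\frac1{h(y)}\,\Ec_y\int\Xb(\varepsilon)(\dd y')\,h(y')\,\Psi\big(y',\Xb(\varepsilon)-\delta_{y'}\big).
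\]
So the law of this chain is the same for both processes.

Let $f$ be bounded and continuous on $\R_+\times\Sb$. For each $(s,y)$, the quantity
\[
\Ec_y\big|\Xb(r)\big(hf(s+r,\cdot)\big)-h(y)f(s,y)\big|
\]
is at most $2\|f\|_\infty h(y)$, and it tends to $0$ as $r\downarrow0$. Indeed, $h(Z_r)\to h(y)$ a.s., and hence in $L^1(\Pb_y)$ by \eqref{eq:exc}. The cells other than Eve have total mean weight at most $h(y)-\Eb_y[h(Z_r)]$, which tends to $0$.

On $\{t<\zeta\}$ we have $A_t<\infty$. Conditioning on the spine and using dominated convergence, we get
\[
\sum_{k=1}^{2^m}\Xi_k\big(hf(k\varepsilon,\cdot)\big)\underset{m\to\infty}{\longrightarrow}\int_{(0,t]\times\Sb}h(y)f(s,y)\,\eta(\dd s,\dd y)\quad\text{in probability on }\{t<\zeta\}.
\]
The laws of the chains therefore determine the law of $w|_t$ on $\{t<\zeta\}$. This proves (b).

\medskip\noindent\emph{(b) implies (c).}
Write $R_t:=A_t+h(Z_t)$, and let $R(\gamma)$ be its terminal value on a segment $\gamma$. Fix Borel functions $0\le f_1,\dots,f_m\le h$. For $\tb\in\R^m$ and $a\in\R$, with $\Uc_t=\emptyset$ when $t<0$, set
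\[
Y(\tb,a):=\sum_{j=1}^m\sum_{u\in\Uc_{t_j}}f_j\big(e(\gamma^{u,t_j})\big)\one_{\{R(\gamma^{u,t_j})\le a\}},\qquad
L_\theta(z,\tb,a):=\Ec_z\big[\ee^{-\theta Y(\tb,a)}\big].
\]
By Proposition \ref{prop:exc}, $0\le-\partial_\theta L_\theta=\Ec_z[Y\ee^{-\theta Y}]\le mh(z)$.

Expand the factor $Y$ as a sum over $(j,u)$, and split the $Y$ in the exponent along $\gamma^{u,t_j}$. A side system rooted at $(s,y)$ contributes its own value of $Y(\tb-s,a-R_s+h(y))$. The top system contributes its own value of $Y(\tb-t_j,a-A_{t_j})$. The remaining terms come from the segment itself. So \eqref{eq:mto} gives
\begin{multline*}
-\partial_\theta L_\theta(z,\tb,a)=h(z)\sum_{j:\,t_j\ge0}\Eh_z\Big[C_j\,L_\theta(Z_{t_j},\tb-t_j,a-A_{t_j})\\
\times\prod_{(s,y):\,s\le t_j}L_\theta\big(y,\tb-s,a-R_s+h(y)\big);\ t_j<\zeta,\ R_{t_j}\le a\Big],
\end{multline*}
where the product runs over the atoms of $\eta$, and
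\[
C_j:=\frac{f_j}{h}(Z_{t_j})\exp\Big(-\theta\sum_{l:\,0\le t_l<t_j}f_l(Z_{t_l})\one_{\{R_{t_l}\le a\}}\Big)\in[0,1].
\]

Let $L'$ be the analogue of $L$ for the second process. Fix $c>0$, and let $D(\theta)$ be the supremum of $|L_\theta-L'_\theta|(z,\tb,a)/h(z)$ over all $z$, $\tb$ and $a\le c$. The function $D$ is Lipschitz and $D(0)=0$. In the product above, all factors lie in $[0,1]$ and have third argument at most $a$. Their first arguments have total weight $R_{t_j}\le c$. Since the two spines have the same law,
\[
D(\theta)\le mc\int_0^\theta D(\theta')\,\dd\theta'.
\]
Gronwall's lemma gives $D=0$. Letting $a\to\infty$ identifies the joint Laplace functionals of $\Xb(t_1),\dots,\Xb(t_m)$.
\end{proof}

\subsection{The limit of the genealogical martingale}

In this subsection $h$ is admissible, and $W:=\limsup_n\Mc(n)$. By Theorem \ref{thm:spine}(iv), we may view $\Pch_z$ as the law of the grafted spine, with generations recorded in the types. Let $(t_k,y_k)$ enumerate the atoms of the spine, and put
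\[
h^*:=\sup_{t<\zeta}h(Z_t),\qquad \Sigma:=\sum_kh(y_k),\qquad S:=h^*+\Sigma.
\]

\begin{Thm}\label{thm:mart}
For every $z\in\Sb$, the following hold.
\begin{enumerate}
\item[(i)] $\{W<\infty\}=\{S<\infty\}$, $\Pch_z$-a.s. Consequently,
\[
\Ec_z[W]=h(z)\,\Ph_z(S<\infty).
\]
In particular, $\Mc$ is uniformly integrable if and only if $S<\infty$ a.s., and its limit is a.s.\ zero if and only if $S=\infty$ a.s.
\item[(ii)] For all $\lambda>0$ and $\beta\in(0,1]$,
\begin{align}
\Pch_z(S>10\lambda)&\le9\,\Pch_z(W>\lambda),\label{eq:lower}\\
\Pch_z(W>4\lambda,\ S\le\beta\lambda)&\le3\beta\,\Pch_z(W>\lambda).\label{eq:good}
\end{align}
\item[(iii)] Let $\psi$ be continuous and nondecreasing, with $\psi(0)=0$ and $\psi(2x)\le c\psi(x)$ for some $c\ge1$. Then
\[
C^{-1}\,\Eh_z[\psi(S)]\le\Ech_z[\psi(W)]\le C\,\Eh_z[\psi(S)],
\]
where $C$ depends only on $c$. In particular, for each $p>1$ there is $C_p$, depending only on $p$, such that
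\[
C_p^{-1}\,h(z)\,\Eh_z[S^{p-1}]\le\sup_n\Ec_z[\Mc(n)^p]\le C_p\,h(z)\,\Eh_z[S^{p-1}].
\]
\end{enumerate}
\end{Thm}

\begin{Rk}
If there is a L\'evy system, the criterion becomes an integral test. Let $k(z):=\int\widehat N(z;\dd y,\dd\nu)(1\wedge\nu(h))$. Then, $\Ph_z$-a.s.,
\[
\{\Sigma<\infty\}=\Big\{\int_0^\zeta k(Z_t)\,\dd H_t<\infty\Big\}.
\]
To see this, set $U_t=\sum_{s\le t}1\wedge\eta_s(h)$ and $U'_t=\int_0^{t\wedge\zeta}k(Z_s)\,\dd H_s$, and apply \eqref{eq:levy} to the spine with $G_t=\one_{\{U_{t-}\le c\}}$ and with $G_t=\one_{\{U'_t\le c\}}$.

In the setting of \cite{DP}, with any type space on which $v$ is bounded away from $0$ and $\infty$, the variable $S$ is comparable to $\sup_tX_t^\omega+\sum_t|\Delta X_t|^\omega$, the sum being over the negative jumps of the spine.
\end{Rk}

We prepare the proof. On $\mathscr G_n$, the law $\Pch_z$ has density $\Mc(n)/h(z)$ with respect to $\Pc_z$. By the Lebesgue decomposition \cite[Theorem 4.3.5]{Dur}, $\Mc(n)$ converges in $[0,\infty]$ under $\Pch_z$, and for every event $E$ of the cell system,
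\begin{equation}\label{eq:leb}
h(z)\,\Pch_z(E\cap\{W<\infty\})=\Ec_z[W;E].
\end{equation}
Fix $\lambda>0$ and set $g(y):=\Pch_y(W>\lambda)$. By \eqref{eq:leb},
\begin{equation}\label{eq:g}
h(y)(1-g(y))=\Ec_y[W;W\le\lambda],\qquad h(y)g(y)\ge\lambda\,\Pc_y(W>\lambda).
\end{equation}

Let $\Mc_k$ be the martingale of the $k$-th side system, $W_k$ its limit, and $d_k$ the generation of its root. Given the spine, the $W_k$ are independent, and $W_k$ is distributed as $W$ under $\Pc_{y_k}$. Its conditional mean is therefore at most $h(y_k)$.

\begin{Lem}\label{lem:W}
Under $\Pch_z$, we have $W\ge\sum_kW_k$ a.s., and $W\le h^*+\sum_kW_k$ a.s.\ on $\{S<\infty\}$. Moreover, for every stopping time $T$ of the spine,
\begin{equation}\label{eq:stop}
g(Z_T)\le\Pch_z(W>\lambda\mid\Fc_T)\quad\text{on }\{T<\zeta\}.
\end{equation}
\end{Lem}

\begin{proof}
Sorting generation $n+1$ according to the side systems, we get
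\[
\Mc(n)=h(Z_{\sigma_{n+1}})+\sum_{k:\,t_k\le\sigma_{n+1}}\Mc_k(n-d_k).
\]
The lower bound follows by Fatou's lemma. Given the spine, the $k$-th term of the sum has mean $h(y_k)$. On $\{S<\infty\}$, the conditional Fatou lemma thus gives, for each $m$,
\[
\Ech_z\Big[\Big(W-h^*-\sum_{k\le m}W_k\Big)^+\,\Big|\,w\Big]\le\sum_{k>m}h(y_k).
\]
The upper bound follows as $m\to\infty$.

Finally, let $W^T$ be the value of $W$ for the grafted spine shifted by $T$. The same decomposition shows that $W\ge W^T$. By Theorem \ref{thm:spine}(i), given $\Fc_T$, the variable $W^T$ is distributed as $W$ under $\Pch_{Z_T}$. This proves \eqref{eq:stop}.
\end{proof}

The next lemma is the key step. It bounds the weight of the siblings which are likely to produce a large limit, by exchanging each of them with the spine.

\begin{Lem}\label{lem:swap}
Let $a>0$ and $\Gamma_t:=\one_{\{A_{t-}\le a\}}\big(1\wedge\frac a{\Phi_t(h)}\big)$. Then
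\[
\Eh_z\sum_{0<t<\zeta}\Gamma_t\,\eta_t(hg)\le2a\,g(z).
\]
\end{Lem}

\begin{proof}
For a family $\Phi$, write $\rho(\Phi):=1\wedge(a/\Phi(h))$. Consider the jump functions
\[
\phi_1(z',y,\nu)=\rho(\nu+\delta_y)\,\nu(hg),\qquad\phi_2(z',y,\nu)=\rho(\nu+\delta_y)\,\nu(h)\,g(y).
\]
For $\Phi=\sum_l\delta_{x_l}$, both $\phi_1^h$ and $\phi_2^h$ equal $\rho(\Phi)\sum_{l\ne l'}h(x_l)h(x_{l'})g(x_l)$. We apply \eqref{eq:select} with $G_t=\one_{\{A_{t-}\le a\}}$, and then \eqref{eq:stop} at the stopping times given by (F2). This yields
\[
\Eh_z\sum_t\Gamma_t\,\eta_t(hg)=\Eh_z\sum_t\Gamma_t\,\eta_t(h)\,g(Z_t)\le\Ech_z\Big[\one_{\{W>\lambda\}}\sum_t\Gamma_t\,\eta_t(h)\Big].
\]
In the last sum, the times with $A_t\le a$ contribute at most $a$ in total. At most one other time has $A_{t-}\le a$, and it contributes at most $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
We start with (ii), and treat the two inequalities in turn.

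\medskip\noindent\emph{Proof of \eqref{eq:lower}.}
Let $\Sigma':=\sum_kh(y_k)(1-g(y_k))$. We bound three probabilities.

First, $\Ph_z(h^*>2\lambda)\le2g(z)$. Indeed, \eqref{eq:g} shows that $g(y)\ge\frac12$ whenever $h(y)>2\lambda$. Apply \eqref{eq:stop} at the first multiple of $2^{-m}$ at which $h(Z)>2\lambda$, and let $m\to\infty$. Here we use that $h(Z)$ is right-continuous and locally bounded on $[0,\zeta)$ under $\Ph_z$. This property is inherited from the cell, because the law of $w|_t$ on $\{t<\zeta\}$ is absolutely continuous with respect to $\Qb_t(z,\cdot)$.

Second, $\Ph_z(\Sigma'>2\lambda)\le3g(z)$. Condition on a spine with $\Sigma'>2\lambda$. By \eqref{eq:g}, some finite sum $V$ of the variables $W_k\one_{\{W_k\le\lambda\}}$ has mean $\mu>2\lambda$. Its variance is at most $\lambda\mu$. By Cantelli's inequality, $V\le\lambda$ has conditional probability at most
\[
\frac{\lambda\mu}{\lambda\mu+(\mu-\lambda)^2}\le\frac23.
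\]
As $W\ge V$, the claim follows.

Third, consider the event $E:=\{S>10\lambda,\ h^*\le2\lambda,\ \Sigma'\le2\lambda\}$, and take $a=8\lambda$. On $E$ we have $\Sigma>a$, and we claim that $\sum_t\Gamma_t\eta_t(h)\ge6\lambda$.
\begin{itemize}
\item If $\Phi_t(h)\le a$ at all times $t$ with $A_{t-}\le a$, then the sum is at least $a$.
\item Otherwise, at one such time, $\Gamma_t\eta_t(h)=a\big(1-h(Z_t)/\Phi_t(h)\big)\ge a-h(Z_t)\ge6\lambda$.
\end{itemize}
Hence $\sum_t\Gamma_t\eta_t(hg)\ge6\lambda-\Sigma'\ge4\lambda$ on $E$. Lemma \ref{lem:swap} and Markov's inequality give $\Ph_z(E)\le4g(z)$. Adding the three bounds proves \eqref{eq:lower}.

\medskip\noindent\emph{Proof of \eqref{eq:good}.}
Now take $a=\beta\lambda$. On $\{S\le a\}$ we have $\Gamma_t=1$ for all $t$. So, by \eqref{eq:g} and Lemma \ref{lem:swap},
\[
\Pch_z\big(S\le a,\ W_k>\lambda\text{ for some }k\big)\le\frac1\lambda\,\Eh_z\sum_t\Gamma_t\,\eta_t(hg)\le2\beta g(z).
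\]
On the rest of the event in \eqref{eq:good}, all the $W_k$ are at most $\lambda$, and $\sum_kW_k>3\lambda$ by Lemma \ref{lem:W}. The first partial sum which exceeds $\lambda$ is then at most $2\lambda$, so the later terms add up to more than $\lambda$. Given a spine with $S\le a$, and given the terms of that partial sum, this has probability at most $\Sigma/\lambda\le\beta$. The rest of the event thus has probability at most $\beta\,\Pch_z(\sum_kW_k>\lambda)\le\beta g(z)$.

\medskip\noindent\emph{Proof of (i).}
On $\{S<\infty\}$, the sum $\sum_kW_k$ has finite conditional mean, so $W<\infty$ by Lemma \ref{lem:W}.

Conversely, letting $\lambda\to\infty$ in \eqref{eq:lower} gives $\Pch_y(S=\infty)\le9\,\Pch_y(W=\infty)$ for all $y$. Let $\mathcal H_n$ be generated by the grafted spine up to time $\sigma_n<\zeta$. Shifting by $\sigma_n$ does not affect the finiteness of $S$, and it does not increase $W$. The strong Markov property therefore gives
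\[
\Pch_z(S=\infty\mid\mathcal H_n)\le9\,\Pch_z(W=\infty\mid\mathcal H_n).
\]
Since $\sigma_n\uparrow\zeta$, both events belong to $\bigvee_n\mathcal H_n$. By L\'evy's zero--one law, $\one_{\{S=\infty\}}\le9\cdot\one_{\{W=\infty\}}$ a.s. The formula for $\Ec_z[W]$ now follows from \eqref{eq:leb}.

\medskip\noindent\emph{Proof of (iii).}
Integrating \eqref{eq:lower} against $\dd\psi(\lambda)$ gives $\Eh_z[\psi(S)]\le9c^4\,\Ech_z[\psi(W)]$.

Inequality \eqref{eq:good} remains true with $W\wedge r$ in place of $W$, for any $r>0$. Integrating it gives
\[
c^{-2}\,\Ech_z[\psi(W\wedge r)]\le\Ech_z\big[\psi\big(\tfrac14(W\wedge r)\big)\big]\le\Eh_z[\psi(S/\beta)]+3\beta\,\Ech_z[\psi(W\wedge r)].
\]
Choose $\beta=2^{-m}\le1/(6c^2)$ and let $r\to\infty$. We obtain $\Ech_z[\psi(W)]\le2c^{m+2}\,\Eh_z[\psi(S)]$.

For the last claim, note that $\sup_n\Ec_z[\Mc(n)^p]=h(z)\,\Ech_z[W^{p-1}]$. Indeed, if either side is finite, then by \eqref{eq:leb} the martingale is uniformly integrable, $W<\infty$ holds $\Pch_z$-a.s., and both sides equal $\Ec_z[W^p]$.
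\end{proof}

\subsection{Proof of Theorem \ref{thm:spine}}\label{sec:proof}

If \eqref{eq:mto} holds, then $m_t(z)=h(z)\Ph_z(t<\zeta)$. Since $\zeta>0$, Proposition \ref{prop:exc} shows that $h$ is excessive. Uniqueness holds because the events $\{t<\zeta,\ w|_t\in E\}$ form a $\pi$-system which generates the $\sigma$-field of lives without terminal litter. From now on, $h$ is excessive.

\bigskip
\noindent\textbf{Construction of the spine.}
Put $\widehat\Qb_t(z,\dd\gamma):=h(z)^{-1}h(e(\gamma))\Qb_t(z,\dd\gamma)$. By Lemma \ref{lem:branch} and Proposition \ref{prop:exc}, these kernels satisfy $\widehat\Qb_{t+s}=\widehat\Qb_t\oplus\widehat\Qb_s$. Their total masses $m_t/h$ are at most $1$, and tend to $1$ as $t\downarrow0$.

By Kolmogorov's extension theorem, there is a Markov process $(Y_r)$, indexed by the nonnegative rationals, with values in the segments together with a trap $\dagger$, which evolves as follows. It starts from the segment of length $0$ at $z$. Over a time $s$, it moves from $\gamma$ to $\gamma\oplus\gamma'$, where $\gamma'$ is drawn from $\widehat\Qb_s(e(\gamma),\cdot)$, and it moves to $\dagger$ with the remaining probability.

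Let $\zeta:=\sup\{r:Y_r\ne\dagger\}$, which is a.s.\ positive. The segments $Y_r$, $r<\zeta$, extend one another, so they define a life without terminal litter. Let $\Ph_z$ be its law. For real $t\ge0$, taking limits along rationals,
\begin{equation}\label{eq:marg}
\Eh_z[\Psi(w|_t);t<\zeta]=\lim_{r\downarrow t}\int\widehat\Qb_t(z,\dd\gamma)\,\Psi(\gamma)\,\frac{m_{r-t}}h(e(\gamma))=\widehat\Qb_t(z,\Psi)
\end{equation}
for bounded $\Psi$. Together with Lemma \ref{lem:branch}, this proves \eqref{eq:mto}.

We now record generations in the types. By uniqueness, forgetting them gives back the spine of the original cell, so nothing is lost.

\bigskip
\noindent\textbf{Extension to stopping times.}
For a functional $V$ of lives and a stopping time $T$, write $V^\gamma(w):=V(\gamma\oplus w)$ and $T^\gamma(w):=T(\gamma\oplus w)-|\gamma|$. The event $\{T^\gamma\ge0\}$ belongs to $\Fc_0$, and on it $T^\gamma$ is a stopping time.

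\begin{Lem}\label{lem:ST}
For every stopping time $T$, every $\Fc_T$-measurable $V\ge0$ and every $n\ge0$,
\begin{equation}\label{eq:ST}
h(z)\,\Eh_z[V;\,T<\zeta,\ n_T=n]=\int B^n(z,\dd\gamma)\,\Eb_{e(\gamma)}\big[V^\gamma h(Z_{T^\gamma});\,0\le T^\gamma<\zeta\big].
\end{equation}
\end{Lem}

\begin{proof}
We may assume that $V$ is bounded. Let $T_m:=2^{-m}(\lfloor2^mT\rfloor+1)$. For dyadic $r$, on $\{r<\zeta\}$, the variable $V\one_{\{n_T=n,\,T_m=r\}}$ is a function of $w|_r$. When $\gamma$ is drawn from $B^n$ and $w$ is the life of a cell, $\gamma\oplus w$ is in generation $n$ exactly from time $|\gamma|$ until its death. Summing \eqref{eq:marg} over $r$ and using \eqref{eq:Q}, we get
\[
h(z)\,\Eh_z[V;\,T_m<\zeta,\ n_T=n_{T_m}=n]=\int B^n(z,\dd\gamma)\,\Eb_{e(\gamma)}\big[V^\gamma h(Z_{T_m^\gamma});\,0\le T^\gamma<\zeta\big].
\]
Let $m\to\infty$. The left side increases to that of \eqref{eq:ST}, since $t\mapsto n_t$ is a right-continuous step function. On the right, recall that $h(Z)$ is a nonnegative right-continuous supermartingale. By optional stopping, the inner expectation increases with $m$ and is bounded by the one in \eqref{eq:ST}. By Fatou's lemma it converges to this bound. Monotone convergence concludes the proof.
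\end{proof}

\noindent\textbf{Proof of (i).}
Let $T$ and $V$ be as above, $s\ge0$ and $\Psi\ge0$. Apply Lemma \ref{lem:ST} at time $T+s$, in generation $n+m$, to the variable $V\one_{\{n_T=n\}}\Psi((\theta_Tw)|_s)$, and write $B^{n+m}=B^n\oplus B^m$.

Let $\gamma$ be the segment drawn from $B^n$, and let $w$ be the life of the cell born at its end. The constraint $n_T=n$ says that $T$ falls during this life and, if $m\ge1$, strictly before the birth at which the line of descent leaves it. By (F1), $T$ and $V$ can then be computed on $\gamma\oplus w$. The strong Markov property of the cell at $T^\gamma$ gives
\begin{multline*}
h(z)\,\Eh_z\big[V\,\Psi((\theta_Tw)|_s);\ T+s<\zeta,\ n_T=n,\ n_{T+s}=n+m\big]\\
=\int B^n(z,\dd\gamma)\,\Eb_{e(\gamma)}\Big[V^\gamma\int\Qb^m_s(Z_{T^\gamma},\dd\gamma')\,h(e(\gamma'))\,\Psi(\gamma');\ 0\le T^\gamma<\zeta\Big].
\end{multline*}
Summed over $m$, the innermost integral is $h(Z_{T^\gamma})\,\widehat\Qb_s(Z_{T^\gamma},\Psi)$. We now read \eqref{eq:ST} from right to left and sum over $n$:
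\[
\Eh_z\big[V\,\Psi((\theta_Tw)|_s);\,T+s<\zeta\big]=\Eh_z\big[V\,\widehat\Qb_s(Z_T,\Psi);\,T<\zeta\big].
\]
By \eqref{eq:marg} and the $\pi$-system argument, this is the strong Markov property.

\bigskip
\noindent\textbf{Proof of (ii).}
We claim that, for every jump function $\phi$ and predictable $G\ge0$,
\begin{equation}\label{eq:jumps}
h(z)\,\Eh_z\sum_{0<t<\zeta}G_t\,\phi(Z_{t-},Z_t,\eta_t)=\sum_{n\ge0}\int B^n(z,\dd\gamma)\,\Eb_{e(\gamma)}\sum_{0<t\le\zeta}G^\gamma_{|\gamma|+t}\,\phi^h(Z_{t-},\Phi_t).
\end{equation}
On the left, consider the times $t$ with $n_{t-}=n$. They are of two kinds.
\begin{itemize}
\item Those with $n_t=n$ are exhausted by stopping times, by (F2). Lemma \ref{lem:ST} shows that they produce the $n$-th term on the right, with $\phi^h(Z_{t-},\Phi_t)$ replaced by $h(Z_t)\,\phi(Z_{t-},Z_t,\eta_t)$.
\item The only other such time is $\sigma_{n+1}$. Apply Lemma \ref{lem:ST} at this time, in generation $n+1$. Write $B^{n+1}=B^n\oplus B$, and use (F1) to evaluate $G$. We get the $n$-th term on the right, with $\phi^h(Z_{t-},\Phi_t)$ replaced by $\int\eta_t(\dd y)\,h(y)\,\phi(Z_{t-},y,\Phi_t-\delta_y)$.
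\end{itemize}
These two expressions add up to $\phi^h(Z_{t-},\Phi_t)$, which proves \eqref{eq:jumps}.

Suppose that $\phi$ vanishes when $\nu=0$. Then $\phi_0(z,y,\nu):=\phi^h(z,\nu+\delta_y)/(\nu(h)+h(y))$, with $0/0=0$, is a jump function and $\phi_0^h=\phi^h$. So \eqref{eq:select} follows from \eqref{eq:jumps}.

Suppose next that the cell has a L\'evy system. For any jump function $\phi$, the map $(z,y,\nu)\mapsto\phi^h(z,\nu+\delta_y)$ is again a jump function. By \eqref{eq:levy} and \eqref{eq:Nhat}, the right side of \eqref{eq:jumps} equals
\[
\sum_{n\ge0}\int B^n(z,\dd\gamma)\,\Eb_{e(\gamma)}\int_0^\zeta G^\gamma_{|\gamma|+t}\,h(Z_t)\,\widehat N\phi(Z_t)\,\dd H_t.
\]
This is $h(z)\,\Eh_z\int_0^\zeta G_t\,\widehat N\phi(Z_t)\,\dd H_t$. To see it, apply Lemma \ref{lem:ST} at the stopping time $T=\inf\{t:H_t>a\}$ with $V=G_T\widehat N\phi(Z_T)$, sum over $n$, and integrate over $a>0$.

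\bigskip
\noindent\textbf{Proof of (iii).}
The kernels $B$ and $\Qb_t$ commute with scaling, and the ratio $h(e(\gamma))/h(z)$ is invariant under it. By \eqref{eq:marg}, the spine is self-similar with index $\alpha$. In view of (i), its Lamperti transform is a MAP.

Apply Lemma \ref{lem:ST} with $z=(1,i)$, $T=\tau(t)$ and $V=X_T^qf(J_T)$. The Lamperti clock is additive under concatenation and invariant under scaling. Thus, writing $e(\gamma)=(x,j)$ and $\ell(\gamma)$ for the total clock of $\gamma$, the right side of \eqref{eq:ST} is
\[
\int B^n((1,i),\dd\gamma)\,\one_{\{\ell(\gamma)\le t\}}\,x^{\omega+q}\,\Ks^{\omega+q,0}_{t-\ell(\gamma)}(vf)(j).
\]
By induction on $n$, scaling and \eqref{eq:K}, this equals $\Ks^{\omega+q,n}_t(vf)(i)$. Summing over $n$ gives \eqref{eq:Fhat} for real $q$ and $f\ge0$. In particular, $\Ks^\omega_tv\le v$.

For imaginary $q$ and bounded $f$, all terms are dominated by the case $q=0$, $f=\|f\|_\infty$, so the same computation applies. These Fourier transforms determine the transition kernel of the MAP.

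\bigskip
\noindent\textbf{Proof of (iv).}
Fix $t$ and $n$. Let $\Psi\ge0$ be a functional of a segment with side systems, which depends on the latter only through their generations $0,\dots,m$. Set $r:=n+m+1$. Then $\Psi(\bar\gamma^{u,t})$ is $\mathscr G_r$-measurable whenever $|u|=n$.

The tagged cell at time $t$ is $u$ precisely when $u\in\Uc_t$ and $\Lc(r+1)$ belongs to the top system $\Tc^{u,t}$. Write $\bar w_\Lc$ for the tagged life with its side systems, and $\Mc^{u,t}$ for the martingale of $\Tc^{u,t}$. Then \eqref{eq:tilt} gives
\[
h(z)\,\Ech_z\big[\Psi(\bar w_\Lc|_t);\ b_{\Lc(n)}\le t<b_{\Lc(n+1)}\big]=\Ec_z\sum_{u\in\Uc_t,\,|u|=n}\Psi(\bar\gamma^{u,t})\,\Mc^{u,t}(r-n).
\]
By Lemma \ref{lem:branch} and admissibility, $\Mc^{u,t}(r-n)$ may be replaced by its mean $h(e(\gamma^{u,t}))$. A monotone class argument extends the resulting identity to all $\Psi$. Summing over $n$ and comparing with \eqref{eq:mto}, we find
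\[
\Ech_z\big[\Psi(\bar w_\Lc|_t);\,t<b_\Lc\big]=\Eh_z\big[\Psi(\bar w|_t);\,t<\zeta\big],\qquad t\ge0.
\]
These identities determine the law of a life without terminal litter together with its side systems. Hence $\bar w_\Lc$ is distributed as the grafted spine, which completes the proof of Theorem \ref{thm:spine}.\qed

\end{document}
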